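\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{prob}[equation]{Problem}
\newcommand{\R}{\mathscr R}

\begin{document}

\title{Runs and regular congruence classes in free Burnside semigroups of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brzozowski conjectured that every class of the congruence generated by $x^n=x^{n+1}$ on a finitely generated free monoid is a regular language. Only the case $n=2$ remains open. For this case we construct a computable, confluent, length-reducing rewriting system, and we reduce both the conjecture and the word problem to one statement about the least periods of its rules. We prove that statement outside an explicit family of periodic words, which we call entangled. Consequently, over any finite alphabet, a word that is not divisible by the square of an entangled root has a star-free class, whose members are recognised by their normal form. We also show, for every word $w$ and every identity $x^2=x^{2+m}$, that the square-free divisors of $w$ have length less than $7|w|/3$. The entangled case, and hence the full conjecture, is not settled here.
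\end{abstract}

\section{Introduction}

The free Burnside semigroups are the free objects of the varieties defined by the identities $x^n=x^{n+m}$. Their elements are sets of words, so one can ask how complicated these sets are as languages. Brzozowski conjectured that for $m=1$ and a finite alphabet they are all regular; see \cite{Br80}.

For $n=1$ this follows from the finiteness of finitely generated bands \cite{GR52}. It was proved for $n\geq5$ by de Luca and Varricchio \cite{LV92}. For arbitrary $m$, regularity and decidability of the word problem were established by McCammond for $n\geq6$ \cite{Mc91}, by do Lago for $n\geq4$ \cite{La96}, and by Guba for $n\geq3$ \cite{Gu93}. The survey \cite{LS01} gives an account of this work.

Index $n=2$ behaves differently. Do Lago \cite{La98} identified the maximal subgroups as free Burnside groups, and showed that for $n=2$ they need not be cyclic. As a result, some classes are not regular when $m$ is large. This obstruction is absent for $x^2=x^3$, where both regularity and the word problem are open. Plyushchenko \cite{Pl11} reduced both questions to two generators. Over two generators, Plyushchenko and Shur \cite{PS11a,PS11b} answered them for the classes that contain an almost overlap-free word.

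From now on $\sim$ is the congruence generated by $u^2=u^3$ on the free monoid $A^*$, where $A$ is any finite alphabet, and $[w]$ is the class of $w$. We say that $x$ \emph{divides} $w$ if $x$ is a factor of a word in $[w]$. One source of difficulty is that a period can sometimes be inserted into a word in which it is not repeated. For instance,
\begin{equation}\label{eq:intro}
ababbaba\sim(ababb)\,ababbaba,
\end{equation}
although the left-hand side is too short to contain a square of period $5$.

In Section \ref{sec:cycles} we single out certain periodic words, called \emph{cycles}, and certain factors of them, called \emph{active}, into which a period can be inserted. A cycle of period $p$ is \emph{good} if all its active words have least period $p$. It \emph{divides} $w$ if the square of its root does. Deleting periods in good cycles gives every word a computable normal form, and we prove the following criterion.

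\begin{thm}\label{thm:criterion}
Suppose that every cycle dividing $w$ is good. Then $[w]$ is a star-free, and in particular regular, language. It consists of the words with the same normal form as $w$.
\end{thm}

Thus Brzozowski's conjecture and the decidability of the word problem would both follow if every cycle were good. We show that a shortest cycle dividing $w$ that is not good must be \emph{entangled}. Roughly, this means that a shorter repetition crosses the centre of the square of a root and interacts with another repetition in one of two specified ways (Definition \ref{defn:ent}). This gives our main result.

\begin{thm}\label{thm:main}
If no entangled cycle divides $w$, then $[w]$ is a star-free language, and consists of the words with the same normal form as $w$.
\end{thm}

Neither the alphabet nor the number of overlaps in $w$ is restricted, and relations such as \eqref{eq:intro} are allowed. Entangled cycles do exist, however, so Theorem \ref{thm:main} falls short of the full conjecture. We know of no cycle that is not good.

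Our last result has no hypothesis on $w$, and holds for all $m$.

\begin{thm}\label{thm:sqfree}
Let $m\geq1$, and let $w$ be a non-empty word. Every square-free word that divides $w$ modulo the identity $x^2=x^{2+m}$ has length less than $7|w|/3$.
\end{thm}

Rules that delete one period from a periodic word, and their construction by induction, come from the work on $n\geq3$, particularly \cite{Gu93,La96}. Counting the changes of $\R$-class along a word is also a standard device; cf.~\cite{La98,LS01}. The new points for $n=2$ are the isolation of goodness as a sufficient condition, and the arguments of Section \ref{sec:good} that establish it.

Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:cycles} introduces cycles and runs. The rewriting system is studied in Section \ref{sec:rew}, which ends with the proof of Theorem \ref{thm:criterion}. Theorems \ref{thm:main} and \ref{thm:sqfree} are proved in Sections \ref{sec:good} and \ref{sec:sqfree}. Section \ref{sec:conc} describes what remains open.

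\section{Preliminaries}\label{sec:prelim}

\subsection{Words and periods}

Positions in a finite or bi-infinite word $W$ are integers lying between its letters. An interval $[a,c]$ has length $c-a$ and \emph{label} $W[a,c]$. By \emph{letter $k$} we mean the interval $[k,k+1]$. A \emph{period} of a non-empty word $z$ is an integer $1\leq q\leq|z|$ such that any two letters of $z$ at distance $q$ agree.

A \emph{periodic word of period $p$} is a bi-infinite word $G=\cdots ggg\cdots$, considered up to shift, where $g$ is primitive of length $p$. Its factors of length $p$ are its \emph{roots}. We use two standard facts, the second of which follows from the Fine--Wilf theorem; see \cite{Lo83}.
\begin{enumerate}[label=\textsf{(W\arabic*)},leftmargin=13mm]
\item\label{W1} A factor of $G$ of length at least $p$ determines $G$ among the periodic words of period $p$, and its occurrences in $G$ are congruent modulo $p$.
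\item\label{W2} Distinct periodic words of periods $p$ and $q$ have no common factor of length $p+q$.
\end{enumerate}

All our definitions are invariant under reversal of words. We use the left-right duals of statements without further comment.

\subsection{Removable words}

Let $\equiv$ be a congruence on $A^*$. We say that $y$ is \emph{removable after $z$} if $zyy'\equiv z$ for some $y'$. Dually, $x$ is \emph{removable before $z$} if $x'xz\equiv z$ for some $x'$. If $y$ is removable after $z$, and $y_1$ is removable after $zy$, then $yy_1$ is removable after $z$.

\begin{lemma}\label{la:cancel}
Suppose that $tz=zt'$. Then $tz\equiv z$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t'$ is removable after $z$, and $t^2\equiv t^3$;
\item $xzy\equiv xtzy$, for some $x$ removable before $z$ and some $y$ removable after $z$.
\end{enumerate}
Moreover, if $t'$ is removable after $z$, then $t^2$ is a factor of a word congruent to $z$.
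\end{lemma}

\begin{proof}
If $tzy'=zt'y'\equiv z$, then $t^2z(y')^2\equiv z$. This gives the last statement, and in case (i) it gives $z\equiv t^3z(y')^2\equiv tz$. In case (ii),
\[
z\equiv x'xzyy'\equiv x'xzt'yy'\equiv zt'yy'=tzyy'\equiv tz.\qedhere
\]
\end{proof}

Call letter $k$ of a finite word $W$ \emph{essential} if it is not removable after $W[0,k]$ with respect to $\sim$. Equivalently, the $\R$-class of the prefix changes at this letter.

\begin{lemma}\label{la:depth}
Equivalent words have the same number of essential letters.
\end{lemma}

\begin{proof}
Compare $su^2v$ and $su^3v$. The letters of the third copy of $u$ are not essential. The other letters correspond in the obvious way, and are preceded by equivalent prefixes.
\end{proof}

\section{Cycles and runs}\label{sec:cycles}

\subsection{The recursive definition}

Suppose that good cycles of period less than $p$, and their active words, have been defined. Let $E$ be such a cycle, of period $e$. An interval of a word is \emph{$E$-active} if its label is. An \emph{$E$-run}, also called a \emph{run of period $e$}, is a maximal $E$-active interval. A subinterval of an $E$-run is simply called \emph{active} if it is $E$-active. The run is \emph{reducible} if it remains active when its first $e$ letters are deleted. Deleting the last $e$ letters instead gives the same label.

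\begin{defn}\label{defn:cycle}
Let $G$ be a periodic word of period $p$.
\begin{enumerate}[label=(\roman*)]
\item $G$ is a \emph{cycle} if it has no reducible run of period less than $p$.
\item Let $G$ be a cycle. An \emph{extension} of an interval $I$ of $G$ is an interval obtained from $I$ by finitely many steps $J\mapsto J\cup R$, where $R$ is a run of period less than $p$ whose subinterval $J\cap R$ is active. A word is \emph{$G$-active} if it labels an interval that has an extension of length at least $2p$.
\item The cycle $G$ is \emph{good} if every $G$-active word has least period $p$.
\end{enumerate}
\end{defn}

Runs always belong to good cycles. For a good cycle $E$ of period $e$, active words have length at least $e$. A factor of $E$ is active if it has length at least $2e$, or if it contains an active word. By \ref{W1}, each $E$-active interval lies in a unique $E$-run, and distinct runs of period $e$ share fewer than $e$ letters. By \ref{W2}, the runs in (i) and (ii) are finite, and a factor of $G$ of length at least $2p$ has least period $p$. Hence, by induction on $p$, all three notions are decidable.

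\subsection{Supports}

A \emph{right support} of letter $k$ is an active interval $[l,k]$ whose run contains letter $k$. Dually, a \emph{left support} of letter $k$ is an active interval $[k+1,l]$ whose run contains letter $k$. These conditions depend only on the letter and on the label of the support. The next lemma will be used constantly.

\begin{lemma}\label{la:runs}
Let $K=[l,c]$ be an $E$-active interval, where $E$ is a good cycle of period $e$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A run of period at most $e$ that contains $K$ is the $E$-run containing $K$.
\item If letter $l$ has a left support inside $K$, then $[l+1,c]$ is $E$-active.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from goodness and \ref{W1}. For (ii), let the support belong to a run of period $f$. If $f\geq e$, then (i), applied to the support, shows that it is $E$-active, and we are done. If $f<e$, regard $K$ as an interval of $E$. One extension step then takes $[l+1,c]$ to an interval containing $K$.
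\end{proof}

\begin{lemma}\label{la:supports}
Let $[a,c]$ be an extension of $[i,j]$ in a cycle of period $p$. Then every letter of $[j,c]$ has a right support starting at or after $i$, and every letter of $[a,i]$ has a left support ending at or before $j$. These supports belong to runs of period less than $p$.
\end{lemma}

\begin{proof}
Suppose that this holds for $[a,c]$, and that the next step adds a run $R$ reaching beyond $c$. Let $l\geq a$ be greatest such that $[l,c]$ is an active subinterval of $R$. If $l<i$, then letter $l$ has a left support inside $[l,c]$, and Lemma \ref{la:runs}(ii) contradicts the choice of $l$. So $l\geq i$, and each new letter $k\geq c$ has the support $[l,k]$. New letters on the left are treated dually.
\end{proof}

\section{The rewriting system}\label{sec:rew}

Let $G$ be a good cycle of period $p$, let $z$ be a $G$-active word, and let $t$ be the prefix of $z$ of length $p$. Then $tz=zt'$ for some $t'$, and we introduce the rule
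\[
tz\longrightarrow z.
\]
Applying a rule amounts to shortening a reducible run by one period. Let $\approx$ be the congruence generated by all these rules.

A letter with a right support $z$ is removable after $z$, with respect to any congruence that contains the rules of the cycle concerned. Indeed, the letter can be completed to a period, which can then be deleted.

\subsection{Soundness and confluence}

\begin{prop}\label{prop:rew}
The congruence $\approx$ is contained in $\sim$. Each of its classes contains a unique irreducible word, which can be computed from any member of the class.
\end{prop}

\begin{proof}
We show that $tz\sim z$ for each rule, by induction on $p$. An occurrence of $z$ in $G$ has an extension of length at least $2p$, with label $xzy$, say. By Lemma \ref{la:supports} and induction, $x$ and $y$ are removable before and after $z$ with respect to $\sim$. The word $xzy$ begins with the square of a root, so $xzy\sim xtzy$. Now apply Lemma \ref{la:cancel}(ii).

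The rules reduce length and form a decidable set. By Newman's Lemma it remains to prove local confluence. Let $R$ and $S$ be distinct reducible runs in a finite word. Let them belong to cycles $G$ and $E$, of periods $p\geq e$.

By Lemma \ref{la:runs}(i), $R\cap S$ is not $G$-active, so $R\not\subseteq S$. Also $S\not\subseteq R$: for $e=p$ this follows in the same way, and for $e<p$ it holds because $G$ is a cycle. By duality we may assume that $R$ starts and ends before $S$ does.

Let $D$ consist of the first $p$ letters of $R$, and $D'$ of the last $e$ letters of $S$. Since $R\setminus D$ is $G$-active, it contains $R\cap S$. So $D$ is disjoint from $S$, and after deleting $D$ we may delete $D'$.

In the other order, each letter of $R\cap D'$ has a right support starting where $S$ starts, and hence lying inside $R\setminus D$. Repeated use of Lemma \ref{la:runs}(ii) shows that $R\setminus(D\cup D')$ is $G$-active. So after deleting $D'$ we may delete $D$, and we reach the same word.
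\end{proof}

The irreducible word in the $\approx$-class of $w$ is the \emph{normal form} of $w$. Note that Proposition \ref{prop:rew} is unconditional.

\subsection{Completeness}

\begin{lemma}\label{la:complete}
If every cycle of period at most $|u|$ dividing $u^2$ is good, then $u^2\approx u^3$.
\end{lemma}

\begin{proof}
We use induction on $p=|u|\geq1$. If $u$ is a proper power, apply induction to its primitive root. If $u$ is a root of a cycle, then $u^3\to u^2$ is a rule.

Otherwise $\cdots uuu\cdots$ has a reducible run of period $e<p$. Write its label as $tz$, where $|t|=e$ and $z$ is active. By \ref{W2} we have $|z|<p$. Let $tv$ be the conjugate of $u$ that starts where this run starts, so that $0<|v|<p$. Then $z$ is a prefix of both $tvtv\cdots$ and $vtvt\cdots$, and hence also of $vz$. Thus:
\begin{equation}\label{eq:Y}
\text{if $Y$ begins with $z$, then $tY\approx Y$, and $vY$ begins with $z$.}
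\end{equation}

\emph{Case 1: $u=v_2tv_1$, where $v=v_1v_2$.} The word $vtv_1$ begins with $z$, so \eqref{eq:Y} gives
\[
u^2\approx v_2vtv_1\qquad\text{and}\qquad u^3\approx v_2v^2tv_1.
\]
If $|v_1|\geq|z|$, then $tv_1\approx v_1$. If not, then $v_1$ is a prefix of $z$, and hence of $tv_1$. Either way, $tv_1\approx v_1y$ for some $y$. So $u^2\approx(v_2v_1)^2y$ and $u^3\approx(v_2v_1)^3y$.

\emph{Case 2: $u=t_2vt_1$, where $t=t_1t_2$.} The word $Y=tvt_1$ begins with $z$. We have $u^2=t_2vY$, and $u^3=t_2vtvY\approx t_2v^2Y$. If $|v|\geq|z|$, then $Y\approx vt_1$. If not, then $v$ is a prefix of $z$, and hence of $Y$. Either way, $Y\approx vy$ for some $y$. So $u^2\approx t_2v^2y$ and $u^3\approx t_2v^3y$.

In each case the new square divides $u^2$ and has a shorter root, so induction applies.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Proposition \ref{prop:rew} and Lemma \ref{la:complete}, the $\sim$-class of each divisor of $w$ equals its $\approx$-class. This proves the statement about normal forms. For regularity we may assume that $N=|w|\geq1$. We proceed in three steps.

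\emph{Step 1: all runs in words of $[w]$ have period at most $N$.} This is true of the normal form, which has length at most $N$. Every word of $[w]$ reduces to the normal form. So it suffices to pass from $W=\alpha z\beta$ to $W'=\alpha tz\beta$, where $tz$ labels a reducible run $R$ of period $|t|$. Since $z$ occurs in $W$, we have $|t|\leq N$.

Suppose that $W'$ has a $G$-active interval $K$, where $G$ is good and has period greater than $N$. Then $K\not\subseteq R$ by Lemma \ref{la:runs}(i), and $R\not\subseteq K$ because $G$ is a cycle. By duality, assume that $K$ starts and ends before $R$ does. Any letters of $K$ beyond the prefix $\alpha z$ have right supports inside $K$. Deleting them by Lemma \ref{la:runs}(ii), we obtain a $G$-active factor of $W$, a contradiction.

\emph{Step 2: in an irreducible divisor of $w$, every letter without a right support is essential.} Let $Pa$ be a prefix of such a divisor, with $a\in A$, and suppose that $Pay\sim P$. Then $Pay$ reduces to $P$. Consider the first step $\alpha tz\beta\to\alpha z\beta$ after which $Pa$ is no longer a prefix. Both words begin with $\alpha z$, so $\alpha z$ is a prefix of $P$. Since $Pa$ is irreducible, it is a proper prefix of $\alpha tz$. So its last letter has a right support.

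\emph{Step 3: irreducible prefixes of words in $[w]$ have bounded length.} Let $P$ be such a prefix. By Step 2 and Lemma \ref{la:depth}, at most $N$ letters of $P$ have no right support. By Step 1, every other letter has a right support of length at most $2N$.

Suppose that more than $2N+|A|^{2N}$ consecutive letters have right supports. Then two positions $k<k'$ of this stretch are preceded by the same word $z$ of length $2N$. The word $t'=P[k,k']$ is removable after $z$, and $zt'$ ends with $z$. By Lemma \ref{la:cancel}(i) we have $zt'\sim z$. So the distinct irreducible words $P[0,k]$ and $P[0,k']$ are equivalent, which is impossible. This bounds $|P|$.

The normal form of a prefix of a word in $[w]$ is again such a prefix, and it determines the same left quotient of $[w]$. By Step 3 there are finitely many left quotients, so $[w]$ is regular. Its syntactic monoid satisfies $x^2=x^3$, so $[w]$ is star-free by Sch\"utzenberger's theorem \cite{Sc65}.
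\end{proof}

\section{Cycles that are not entangled}\label{sec:good}

\subsection{Entangled cycles}

Throughout this section, all runs and supports in a cycle of period $p$ are understood to have period less than $p$.

Let $G$ be a cycle of period $p$. A \emph{window} is an interval of length $2p$, and we choose coordinates so that it is $[0,2p]$. Its \emph{right tail} is the longest interval ending at $2p$ whose letters all have right supports inside the window. A run $R$ of $G$ is a \emph{right straddle} if it contains a letter $k$ of the right tail such that $R\cap[0,k]$ is active but $R\cap[p,k]$ is not. Here $[p,k]$ is empty if $k\leq p$. Thus $R$ can support letter $k$ only by reaching back across the centre. The left tail and left straddles are defined dually.

\begin{defn}\label{defn:ent}
The cycle $G$ is \emph{entangled} if one of the following holds for some window:
\begin{enumerate}[label=\textsf{(E\arabic*)},leftmargin=13mm]
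\item\label{E1} a right straddle ends before $2p$, or a left straddle starts after $0$;
\item\label{E2} there are a right straddle $R$ and a left straddle $L$ such that neither of $L$ and the translate $R-p$ contains the other.
\end{enumerate}
\end{defn}

\begin{eg}
Up to translation, the runs of the cycle with root $ababb$ have labels $bb$, $babab$ and $babbab$. Only the first and last letters of $babab$ have supports. If a window starts or ends with this run, then the run lies in one half of the window. So there are no straddles, and the cycle is not entangled. The word $ababbaba$ extends to $(babab)^2$, which accounts for \eqref{eq:intro}.

By contrast, let $u=baca$ and $g=du^2du^2ba$. The periodic word with root $g$ has period $20$. Its squares of smaller period lie in runs of period $4$ and length $8$ or $10$, or in runs of period $9$ and length $19$. None of these is reducible, so it is a cycle. For the window labelled $g^2$, a run labelled $adu^2du^2$ is a right straddle, and it ends two letters before the window does. So this cycle is entangled.
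\end{eg}

\subsection{The periodicity argument}

\begin{prop}\label{prop:good}
Let $G$ be a cycle of period $p$ with root $g$, and suppose that every cycle of period less than $p$ dividing $g^2$ is good. If $G$ is not entangled, then it is good.
\end{prop}

\begin{proof}
Suppose that $I=[i,j]$ has an extension of length at least $2p$, and that its label has least period $q<p$. By \ref{W2} we have $j-i<p+q$. So we may choose a window $[0,2p]$ that contains $I$ and lies inside the extension. Put
\[
b=p-q,\qquad x=G[0,i],\qquad y=G[j,2p].
\]
The periods $q$ and $p$ give
\begin{equation}\label{eq:delta}
\delta:=G[i,j-q]=G[i+q,j]=G[i+p,j+b].
\end{equation}

We begin by identifying the run that governs each side. Suppose that $j<2p$. Call a run a \emph{right run} if it provides some letter of $[j,2p]$ with a right support starting at or after $i$. By Lemma \ref{la:supports}, every letter of $[j,2p]$ is supported in this way. Let $R$ be a right run of greatest period $e$.

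We show that $R\cap I$ is active. Let $k$ be least such that $R\cap[i,k]$ is active, and suppose that $k>j$. Then letter $k-1$ has a support, starting at or after $i$, in a right run $S$. By Lemma \ref{la:runs}(ii) and the choice of $k$, this support starts before $R$ does. So $S\neq R$ and $S\supseteq R\cap[i,k]$, contrary to Lemma \ref{la:runs}(i).

Thus $R\cap I$ is active, and $R$ contains letter $j$. The same holds for any right run of period $e$, so $R$ is the only one. Let $\mu\geq i$ be greatest such that $[\mu,j]$ is an active subinterval of $R$, and let $\beta$ be the right endpoint of $R$. By Lemma \ref{la:runs}(i), $R$ is the only right run containing $[\mu,j]$. Hence:
\begin{equation}\label{eq:mu}
\text{every letter of $[j,2p]$ has a right support starting at or after $\mu$.}
\end{equation}
The label of $[\mu,j]\subseteq I$ has least period $e$, and $R$ is not reducible. Therefore
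\begin{equation}\label{eq:beta}
e\leq q\qquad\text{and}\qquad\beta<j+e.
\end{equation}

Dually, if $i>0$ there is a unique \emph{left run} $L$ of greatest period $f$, and a least $\nu\leq j$ such that $[i,\nu]$ is an active subinterval of $L$. Every letter of $[0,i]$ has a left support ending at or before $\nu$.

Call the right side \emph{short} if $j=2p$ or $\mu\geq i+q$. Call the left side \emph{short} if $i=0$ or $\nu\leq j-q$.

\begin{claim}\label{cl:short}
If the right side is short then $|y|<b$, and if the left side is short then $|x|<b$. The two sides are not both short.
\end{claim}

Let $t=G[i+q,i+p]$ and $t'=G[j,j+b]$. By \eqref{eq:delta}, $t\delta=\delta t'$. The words $\delta$ and $t\delta$ are factors of the cycle $G$ of length less than $2p$, so they are irreducible. Hence $t\delta\not\approx\delta$. Also, by Lemma \ref{la:complete}, we have $u^2\approx u^3$ whenever $|u|=b$ and $u^2$ divides $\delta$.

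If the right side is short, then by \eqref{eq:mu} the word $y$ is removable after $\delta$ with respect to $\approx$. If moreover $|y|\geq b$, then its prefix $t'$ is removable too, and Lemma \ref{la:cancel} gives $t\delta\approx\delta$. So $|y|<b$. The statement about the left side is dual.

If both sides are short, it follows that $x$ is a suffix of $t$, and $y$ is a prefix of $t'$. So $x\delta y$ has period $b$, and its length is $2p-q>2b$. It divides $\delta$, because $x$ and $y$ are removable. Hence $x\delta y\approx xt\delta y$, and Lemma \ref{la:cancel}(ii) gives $t\delta\approx\delta$. This contradiction proves the claim.

\begin{claim}\label{cl:surgery}
If $j<2p$ and $\mu\geq i+p-e$, then $\beta<j+b$.
\end{claim}

Suppose that $\beta\geq j+b$. If $\mu\geq i+q$, then by \eqref{eq:delta} the intervals $[\mu,j]$ and $[\mu+b,j+b]$ of $R$ have the same label. So $e$ divides $b$ by \ref{W1}, contrary to \eqref{eq:beta}.

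If $\mu<i+q$, then $b<i+p-\mu\leq e$. Let $\mu\leq k<j-(e-b)$. Letters $k$ and $k+e$ lie in $R$, so they agree. Letter $k+e$ lies in $[i+p,j+b]$, so by \eqref{eq:delta} it agrees with letter $k+e-b$. Thus the label of $[\mu,j]$ has period $e-b$. But its least period is $e$, and the claim follows.

\begin{claim}\label{cl:same}
If $L$ and $R$ are both defined, then $L\neq R-p$.
\end{claim}

Suppose that $L=R-p$. Since $L$ is not reducible, it starts after $i-e$. So $\mu>i+p-e$, and Claim \ref{cl:surgery} gives $\nu+p\leq\beta<j+b$. Thus the left side is short. Dually the right side is short, contrary to Claim \ref{cl:short}.

\begin{claim}\label{cl:straddle}
Either $R$ is defined and $\mu<p$, or $L$ is defined and $\nu>p$.
\end{claim}

Suppose not. By Claim \ref{cl:short} and duality, we may assume that the right side is not short. Then $0\leq\mu-p<i$. So letter $\mu-p$ has a left support $[\mu-p+1,c]$, with $c\leq\nu$, in a left run $S$. By Lemma \ref{la:runs}(ii) and the maximality of $\mu$, we have $c>j-p$. Hence $S$ contains the active subinterval $[\mu-p,j-p]$ of $R-p$. By Lemma \ref{la:runs}(i) we have $f\geq e$, and if $f=e$ then $S=R-p$.

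We also have $j-p<\nu\leq p$, so letter $\nu+p-1$ lies in $[j,2p]$. The dual argument shows that a right run contains $[i+p,\nu+p]$, and so $e\geq f$. Thus $e=f$, and $S=R-p$ is a left run of period $f$. So $L=R-p$, contrary to Claim \ref{cl:same}.

\medskip

We can now finish the proof. If $\mu<p$ then $R$ is a right straddle, and if $\nu>p$ then $L$ is a left straddle. If both inequalities hold, then one of $L$ and $R-p$ contains the other, because \ref{E2} fails. So by Claim \ref{cl:straddle} and duality we may assume that $\mu<p$, and that one of
\[
i=0,\qquad \nu\leq p,\qquad L\subseteq R-p
\]
holds. Since \ref{E1} fails, we have $\beta\geq2p$. In all cases it follows that
\begin{equation}\label{eq:inside}
i=0\qquad\text{or}\qquad\nu+p\leq\beta.
\end{equation}

The distinct runs $R$ and $R+p$ both contain $[\mu+p,\beta]$, so this interval has length less than $e$. Hence $\mu+e>p$.

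Suppose that $\mu+e<i+p$. Then letter $\mu+e-p$ lies in $[0,i]$. Translating its support by $p$, we see that letter $\mu+e$ has a left support ending at or before $\nu+p\leq\beta$. This letter and its support lie in $R$, so we may translate them back by $e$. We obtain a left support of letter $\mu$ that ends at or before $\beta-e<j$. By Lemma \ref{la:runs}(ii), this contradicts the maximality of $\mu$.

So $\mu\geq i+p-e$, and Claim \ref{cl:surgery} gives $\beta<j+b$. By \eqref{eq:inside} the left side is short. Claim \ref{cl:short} now gives $i<b$ and $\mu<i+q$. The second inequality implies that $b<e$.

By \eqref{eq:delta}, the intervals $[i+q,\beta-b]$ and $[i+p,\beta]$ of $R$ have the same label. Its length is at least $p-i$, and $p-i>q\geq e$. By \ref{W1}, $e$ divides $b$. This is impossible, since $0<b<e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:good} and induction on the period, every cycle dividing $w$ is good. Now apply Theorem \ref{thm:criterion}.
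\end{proof}

\section{Square-free divisors}\label{sec:sqfree}

In this section divisibility refers to the identity $x^2=x^{2+m}$, where $m\geq1$ is arbitrary. A non-empty word is \emph{unbordered} if its least period equals its length. Write $\tau(y)$ for the greatest length of an unbordered factor of $y$. We need the solution of the Ehrenfeucht--Silberger problem.

\begin{thm}[Holub and Nowotka \cite{HN12}]\label{thm:HN}
If $y$ is a non-empty word with $|y|\geq\frac73\tau(y)$, then the least period of $y$ is $\tau(y)$.
\end{thm}

\begin{lemma}\label{la:unb}
An unbordered square-free word divides $w$ if and only if it is a factor of $w$.
\end{lemma}

\begin{proof}
Let $x$ be such a word, occurring in $su^kv$ with $u$ non-empty and $k\geq2$. It suffices to show that $x$ occurs in $su^2$ or $u^2v$, because it then occurs in $su^lv$ for every $l\geq2$.

The occurrence does not contain $u^2$. So if it starts in $s$ it lies in $su^2$, and if it ends in $v$ it lies in $u^2v$. Otherwise it lies in $u^k$. Then $|x|\leq|u|$, since $x$ is unbordered, and so $x$ occurs in $u^2$.
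\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqfree}]
Let $y$ be a non-empty square-free divisor of $w$. By Lemma \ref{la:unb} we have $\tau(y)\leq|w|$. If $|y|\geq\frac73\tau(y)$, then by Theorem \ref{thm:HN} the word $y$ has period $\tau(y)<|y|/2$, and so contains a square. Hence $|y|<\frac73\tau(y)\leq\frac73|w|$.
\end{proof}

\begin{cor}
A free semigroup satisfying $x^2=x^{2+m}$ on at least three generators has no minimal ideal.
\end{cor}

\begin{proof}
An element of a minimal ideal is divisible by every word. But there are arbitrarily long square-free words over three letters \cite{Lo83}.
\end{proof}

Theorem \ref{thm:sqfree} has no analogue for index $1$. In the free band on $a$, $b$ and $c$, every word divides $abc$.

\section{Concluding remarks and open problems}\label{sec:conc}

Our results leave one combinatorial question, which no longer mentions the congruence $\sim$.

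\begin{prob}
Is every entangled cycle good?
\end{prob}

A positive answer would make every cycle good, by Proposition \ref{prop:good}. Theorem \ref{thm:criterion} would then prove Brzozowski's conjecture and solve the word problem for $x^2=x^3$. By \cite{Pl11}, it would suffice to treat cycles over two letters. A negative answer would be witnessed by a finite computation, although it would not by itself refute the conjecture.

The absence of entanglement is used only in the last part of the proof of Proposition \ref{prop:good}, to obtain $\beta\geq2p$ and \eqref{eq:inside}. Claims \ref{cl:short}--\ref{cl:straddle} therefore hold for any shortest cycle that is not good.

Theorem \ref{thm:sqfree} says little over two letters, where square-free words are short. This suggests a second question.

\begin{prob}
Does every word have only finitely many overlap-free divisors modulo $x^2=x^{2+m}$?
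\end{prob}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Br80} J.~Brzozowski. Open problems about regular languages. In \emph{Formal Language Theory: Perspectives and Open Problems}, pages 23--47. Academic Press, 1980.

\bibitem{LV92} A.~de Luca and S.~Varricchio. On noncounting regular classes. \emph{Theoret. Comput. Sci.}, 100, 1992.

\bibitem{La96} A.~P. do Lago. On the Burnside semigroups $x^n=x^{n+m}$. \emph{Internat. J. Algebra Comput.}, 6, 1996.

\bibitem{La98} A.~P. do Lago. Maximal groups in free Burnside semigroups. In \emph{LATIN '98}, Lecture Notes in Comput. Sci. 1380. Springer, 1998.

\bibitem{LS01} A.~P. do Lago and I.~Simon. Free Burnside semigroups. \emph{RAIRO Theor. Inform. Appl.}, 35:579--595, 2001.

\bibitem{GR52} J.~A. Green and D.~Rees. On semi-groups in which $x^r=x$. \emph{Proc. Cambridge Philos. Soc.}, 48:35--40, 1952.

\bibitem{Gu93} V.~S. Guba. The word problem for the relatively free semigroup satisfying $T^m=T^{m+n}$ with $m\geq3$. \emph{Internat. J. Algebra Comput.}, 3:335--347, 1993.

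\bibitem{HN12} \v S.~Holub and D.~Nowotka. The Ehrenfeucht--Silberger problem. \emph{J. Combin. Theory Ser. A}, 119, 2012.

\bibitem{Lo83} M.~Lothaire. \emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{Mc91} J.~McCammond. The solution to the word problem for the relatively free semigroups satisfying $T^a=T^{a+b}$ with $a\geq6$. \emph{Internat. J. Algebra Comput.}, 1:1--32, 1991.

\bibitem{Pl11} A.~N. Plyushchenko. On the word problem for the free Burnside semigroups satisfying $x^2=x^3$. \emph{Izv. Vyssh. Uchebn. Zaved. Mat.}, (11):89--93, 2011.

\bibitem{PS11a} A.~N. Plyushchenko and A.~M. Shur. Almost overlap-free words and the word problem for the free Burnside semigroup satisfying $x^2=x^3$. arXiv:1102.4315, 2011.

\bibitem{PS11b} A.~N. Plyushchenko and A.~M. Shur. On Brzozowski's conjecture for the free Burnside semigroup satisfying $x^2=x^3$. In \emph{Developments in Language Theory}. Springer, 2011.

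\bibitem{Sc65} M.~P. Sch\"utzenberger. On finite monoids having only trivial subgroups. \emph{Information and Control}, 8:190--194, 1965.

\end{thebibliography}

\end{document}
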